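\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\bF}{{\mathbb{F}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Isotopy classes for barycentric 3-periodic nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedded 3-periodic net is \emph{barycentric} if each node is the mean of its neighbours. For barycentric nets with finitely many components we show that periodic isotopy coincides with ambient isotopy, that the linking numbers of cycles are a complete invariant, and that each class has a canonical representative of maximal symmetry. In particular we classify the nets with a single vertex quotient graph, connected or not, at every adjacency depth. The number of classes of depth at most $D$, known to be 25 for $D=1$, is asymptotic to $\kappa D^{21}$ for an explicit $\kappa>0$. We also settle two conjectures of Power, Baburin and Proserpio. Their conjectured classification of translation-transitive nets is correct. Their conjecture on amplified graph knots fails for a connected net with a two vertex quotient graph, and two is the least possible number of vertices.
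\end{abstract}

\maketitle

\section{Introduction}

An interpenetrating coordination polymer consists of several periodic nets which are disjoint but cannot be pulled apart. Such structures are compared in practice through the linking of their rings \cite{ABP}, their space groups \cite{Bab16}, \cite{BO}, or their crossing diagrams \cite{AME}. These methods are effective at showing that two structures differ. It is harder to know when agreement of invariants implies that one structure can be deformed into the other.

Power, Baburin and Proserpio \cite{PBP} made the question precise by defining \emph{periodic isotopy} for nets with straight edges. They proved that the \emph{lattice nets}, those with a single vertex quotient graph, fall into 25 classes when the adjacency depth is 1. They also classified the \emph{$n$-grids}, which are the unions of $n$ parallel copies of {\bf pcu}. Baburin \cite{Bab20} has since carried out a depth 1 enumeration in four dimensions. At any depth, a connected lattice net is determined up to an affine map by its structure graph, by a theorem of Kostousov \cite{Kos}. However, the structure graph carries no information about how different components are entangled.

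Lattice nets and $n$-grids are barycentric, as is any disjoint union of the standard embeddings of {\bf dia}, {\bf srs} or {\bf pcu}, in any orientations. Our main result, Theorem \ref{t:main}, classifies all barycentric nets with finitely many components. There is no restriction on the depth, the quotient graph, the symmetry, or the congruence of the components. Two such nets are periodically isotopic if and only if they are ambient isotopic, and if and only if some isomorphism of their structure graphs preserves all linking numbers. Moreover, by translating its components along straight lines each net $\N$ can be moved to a canonical \emph{centred} net $\N^*$, and two nets are isotopic exactly when their centred nets are orientedly affinely equivalent. The symmetry group of $\N^*$ contains a copy of the space group of every isotope of $\N$.

Lattice nets with finitely many components are already centred. We deduce that the isotopy classes of lattice nets correspond to the $GL(3,\bZ)$-orbits of sets $\{\pm s_1,\dots,\pm s_m\}$ of integer vectors which give $m$ distinct projective points modulo every prime (Theorem \ref{t:lattice}). The number of classes of depth at most $D$ is asymptotic to $\kappa D^{21}$ (Theorem \ref{t:count}).

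Two conjectures are made in \cite{PBP}. The first, in Section 8.1 there, is that translation-transitive nets with a given maximal symmetry component are classified by superlattices modulo the point group. We prove this in Theorem \ref{t:transitive}. The second, in Appendix A there, is that linear graph knots on the 3-torus are isotopic whenever their amplifications are. Kotorii, Mahmoudi, Matsumoto and Yoshida \cite{KMMY} have proved the analogous statement for smooth links. For straight edges we show that it holds for barycentric nets with finitely many components (Corollary \ref{c:amplify}) and is false in general (Theorem \ref{t:counter}).

The use of barycentric placements to identify connected nets and their symmetries is due to Delgado-Friedrichs and O'Keeffe \cite{DO}, \cite{Del}, and linking numbers for periodic tangles are developed by Kotorii and Yoshida \cite{KY}. The new ingredient here is a positivity argument. When one barycentric component is translated in a straight line through another, the edge crossings can be weighted so that they all have the same sign, and so their effects on linking numbers cannot cancel. This is a relative of the convexity of the regions complementary to a tropical hypersurface, for which see \cite{MZ}, \cite{NS}, although we use no tropical geometry.

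Section \ref{s:terms} fixes terminology and Section \ref{s:linking} gives the positivity argument. The classification is proved in Section \ref{s:isotopy} and is applied to multicomponent nets in Section \ref{s:multi} and to lattice nets in Section \ref{s:lattice}. Section \ref{s:double} describes the counterexample and what remains open. Two longer proofs are given in the appendices. Section numbers for \cite{PBP} refer to the arXiv version.

\section{Terminology}\label{s:terms}

A \emph{net} $\N$ is a proper linear 3-periodic net in the sense of \cite{PBP}. Thus it consists of line segments in $\bR^3$, the \emph{edges}, which meet only at common endpoints, the \emph{nodes}, and there is a rank 3 lattice of translations which preserves it with finitely many orbits of edges. Any such lattice is a \emph{period lattice}, and it has finite index in the lattice $\Lambda(\N)$ of all translations preserving $\N$. If $\N$ has finitely many components, that is, has dimension type $\{3;3\}$, then some period lattice preserves every component.

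An \emph{isomorphism} of nets is an isomorphism of their structure graphs. A \emph{symmetry} is an affine map which permutes the nodes and the edges. An affine map is \emph{oriented} if its linear part has positive determinant. A net is \emph{translation-transitive} if $\Lambda(\N)$ permutes its components transitively.

\begin{defn}
Let $\Gamma$ be a period lattice for $\N$. A \emph{$\Gamma$-isotopy} is a continuous family $f_t$, $0\le t\le1$, of maps from the nodes to $\bR^3$ such that $f_0$ is the inclusion, $f_t(p+\gamma)=f_t(p)+\gamma$ for $\gamma\in\Gamma$, and each $f_t$ is injective when extended affinely over the edges. The nets $\N,\N'$ are \emph{periodically isotopic} if $\N'=Af_1(\N)$ for an oriented affine map $A$ and a $\Gamma$-isotopy $f_t$, for some period lattice $\Gamma$.
\end{defn}

This is the definition in \cite[Section 6]{PBP}, written in coordinates in which the moving periodicity basis is fixed. Note that $\Gamma$ may be much smaller than $\Lambda(\N)$. The image of $\N$ in $\bR^3/\Gamma$ is a \emph{linear graph knot}. The linear isotopies of this graph knot correspond to the $\Gamma$-isotopies of $\N$, and its \emph{amplifications} arise by passing to sublattices of $\Gamma$.

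Two nets are \emph{ambient isotopic} if an ambient isotopy of $\bR^3$ carries the nodes and edges of one onto those of the other. Here no periodicity is required, and edges may bend on the way.

A \emph{cycle} in a net is a finite closed walk. An isomorphism $\phi$ is \emph{link preserving} if $\lk(\phi\alpha,\phi\beta)=\lk(\alpha,\beta)$ for all disjoint cycles $\alpha,\beta$. Both kinds of isotopy induce link preserving isomorphisms. An affine bijection multiplies all linking numbers by the sign of its determinant.

A function on the nodes is \emph{harmonic} if its value at each node is the mean of its values at the neighbours. A net is \emph{barycentric} if the position function is harmonic. By the maximum principle, a harmonic function with finitely many values is constant on each component.

\section{Linking numbers and barycentric nets}\label{s:linking}

In a connected net every polygonal path in $\bR^3$ can be followed by a walk, within a distance that depends only on the net. Indeed every point is near a node, and by periodicity nearby nodes are joined by short walks. Following the two curves of a large Hopf link gives the following fact.
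\begin{equation}\label{e:hopf}
\parbox{0.85\textwidth}{If the connected nets $C,C'$ are equal or disjoint then there are disjoint cycles $\alpha$ in $C$ and $\beta$ in $C'$ with $\lk(\alpha,\beta)=1$.}
\end{equation}

The first lemma is a form of the known rigidity of barycentric placements \cite{Del}, \cite{Kos}. We include the proof since $\phi$ is not assumed to respect any periodic structure.

\begin{lem}\label{l:affine}
An isomorphism $\phi:C\to C'$ of connected barycentric nets is the restriction of an affine bijection.
\end{lem}

\begin{proof}
The map $\phi$ is harmonic. For $\gamma\in\Lambda(C)$ the nodes $p$ and $p+\gamma$ are joined by a walk whose length is bounded independently of $p$, and $C'$ has only finitely many edge vectors. So the harmonic function $\phi(p+\gamma)-\phi(p)$ has finitely many values and is a constant $L\gamma$. The map $L$ is additive and extends linearly to $\bR^3$. Now $\phi-L$ is harmonic and periodic, hence constant. Since $C'$ spans $\bR^3$, $L$ is invertible.
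\end{proof}

\begin{lem}\label{l:linear}
Let $\phi$ be a link preserving isomorphism between nets with finitely many components, and suppose that $\phi$ is affine on each component. Then these affine maps have a common linear part $L$, and $\det L>0$.
\end{lem}

\begin{proof}
Let $L,L'$ be the linear parts on the components $C,C'$, and take $\alpha,\beta$ as in \eqref{e:hopf}. If $\gamma$ preserves both components then for every integer $k$
\[
\lk(\phi\alpha+kL\gamma,\ \phi\beta+kL'\gamma)=\lk(\alpha+k\gamma,\beta+k\gamma)=1.
\]
Distant cycles are unlinked and so $L\gamma=L'\gamma$. Thus $L=L'$. Applying \eqref{e:hopf} with $C=C'$ shows that $\det L>0$.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{p:convex}
Let $C,C'$ be connected barycentric nets with a common period lattice $\Gamma$, and let $F$ be the set of vectors $z$ for which $C+z$ meets $C'$. Suppose that $z_0,z_1\notin F$ and that
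\[
\lk(\alpha+z_0,\beta)=\lk(\alpha+z_1,\beta)
\]
for all cycles $\alpha$ in $C$ and $\beta$ in $C'$. Then the segment $[z_0,z_1]$ does not meet $F$.
\end{prop}

\begin{proof}
Orient the edges periodically and write $d_e$ for the vector of the edge $e$. The set $F$ is the union of the parallelograms $e'-e$, with $e$ in $C$ and $e'$ in $C'$. There are finitely many of these up to translation by $\Gamma$, so $F$ is closed, and the hypothesis is unaffected by small changes in $z_0,z_1$. Suppose that the segment meets $F$.

\emph{Step 1. General position.} We claim that each $z\in F$ lies in a nondegenerate parallelogram. Otherwise $C+z$ and $C'$ meet in a point of two edges contained in one line $\ell$. Let $J$ be the set of points which lie on an edge of $C+z$ contained in $\ell$ and also on an edge of $C'$ contained in $\ell$. It is closed and nonempty. By our assumption on $z$, no edge of either net leaves $\ell$ at a point of $J$. The barycentric condition then shows that $J$ is open in $\ell$. So $J=\ell$ and this line is a component of $C'$, which is impossible.

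By the claim, a small translation and tilt of the segment make it cross a nondegenerate parallelogram transversally at an interior point. This crossing persists under further small changes. So we may also assume that the segment meets parallelograms only in this way. Put $v=z_1-z_0$ and
\[
c(e,e')=\begin{cases}\sgn\det(d_e,d_{e'},v)&\text{if $[z_0,z_1]$ meets $e'-e$,}\\ 0&\text{otherwise.}\end{cases}
\]
Extend $c$ bilinearly to chains. It is invariant under simultaneous translation by $\Gamma$, and it vanishes for edges which are far apart. On the finite quotient graphs $H=C/\Gamma$ and $H'=C'/\Gamma$ it induces the pairing
\[
\bar c(e,e')=\sum_{\gamma\in\Gamma}c(e+\gamma,e').
\]

\emph{Step 2. The pairing $\bar c$ vanishes on pairs of real $1$-cycles of $H$ and $H'$.} For cycles $\alpha,\beta$ in $C,C'$ the number $\lk(\alpha+z,\beta)$ is, up to sign, the winding number about $z$ of the closed polyhedral surface $\beta-\alpha$. Its change along the segment is $\pm c(\alpha,\beta)$. Hence $c(\alpha,\beta)=0$.

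Now let $\bar\alpha,\bar\beta$ be closed walks in $H,H'$. Lift them to two-way infinite walks $\alpha,\beta$, with periods $a,b\in\Gamma$, and suppose first that $a,b$ are linearly independent. Then each $c(\alpha+\gamma,\beta)$ is a finite sum, and
\[
\bar c(\bar\alpha,\bar\beta)=\sum_{\gamma\in\Gamma/(\bZ a+\bZ b)}c(\alpha+\gamma,\beta).
\]
Fix $\gamma$. For a large integer $R$ consider the triangle with vertices $-Ra$, $Ra$, $R(a\times b)$ and the triangle with vertices $-Rb$, $Rb$, $-R(a\times b)$. The two sloping sides of either triangle are at a distance proportional to $R$ from the other triangle. Take the $2R$ central periods of $\alpha+\gamma$ and of $\beta$, and close them up by walks which follow the sloping sides. For large $R$ the resulting cycles have pairing equal to $c(\alpha+\gamma,\beta)$, which is therefore zero. Thus $\bar c(\bar\alpha,\bar\beta)=0$.

For arbitrary $\bar\alpha,\bar\beta$, choose closed walks $\xi,\eta$ with the same base points and with independent periods. The polynomial $k\mapsto\bar c(\bar\alpha+k\xi,\bar\beta+k\eta)$ vanishes for all large integers $k$, and so it vanishes at $0$. Closed walks span the cycle spaces, and Step 2 follows.

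\emph{Step 3. Positivity.} The barycentric condition says exactly that each coordinate of the vector-valued chain $\sum_{e\in H}d_e\,e$ is a $1$-cycle of $H$, and similarly for $H'$. Since $\det(\cdot,\cdot,v)$ is bilinear, Step 2 gives
\[
\sum_{e\in H}\ \sum_{e'\in H'}\det(d_e,d_{e'},v)\,\bar c(e,e')=0.
\]
But each crossing contributes $|\det(d_e,d_{e'},v)|>0$ to this sum, and there is at least one crossing. This is a contradiction.
\end{proof}

\section{Isotopy equivalence}\label{s:isotopy}

\subsection{Chambers and centred nets}
Let $\N$ be a barycentric net with components $C_1,\dots,C_n$. For $v=(v_1,\dots,v_n)$ in $(\bR^3)^n$ let $\N_v$ be the union of the translates $C_i+v_i$. The \emph{chamber} $U(\N)$ is the set of $v$ for which these translates are disjoint and the natural isomorphism $\N\to\N_v$ is link preserving. Write $U_0(\N)$ for its intersection with the subspace $\sum v_i=0$.

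\begin{lem}\label{l:chamber}
The chamber $U(\N)$ is open and convex, and $U_0(\N)$ is bounded. Moreover $U(\N)$ is the connected component of $0$ in the set of $v$ for which the translates $C_i+v_i$ are disjoint.
\end{lem}

\begin{proof}
For $i\ne j$ let $U_{ij}$ be the set of $z$ for which $C_i+z$ is disjoint from $C_j$ and has the same linking numbers with it as $C_i$ does. Then $v\in U(\N)$ if and only if $v_i-v_j\in U_{ij}$ for all $i\neq j$. Linking numbers are locally constant in the absence of crossings. So $U_{ij}$ is open, and it is convex by Proposition \ref{p:convex}. The last assertion also follows.

Let $\Gamma$ be a period lattice preserving every component. Suppose that $U_{ij}$ contains $z$ and $z+\gamma$, where $0\ne\gamma\in\Gamma$. Then for all cycles $\alpha$ in $C_i$ and $\beta$ in $C_j$ the number $\lk(\alpha+k\gamma+z,\beta)$ is independent of $k$, and hence zero. This contradicts \eqref{e:hopf}. So $U_{ij}$ injects into $\bR^3/\Gamma$. An open convex set of finite volume is bounded.
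\end{proof}

\begin{defn}
Let $v^*$ be the centroid of $U_0(\N)$ and put $\N^*=\N_{v^*}$. The net $\N$ is \emph{centred} if $v^*=0$.
\end{defn}

For $v\in U_0(\N)$ we have $U_0(\N_v)=U_0(\N)-v$. Hence $(\N_v)^*=\N^*$, and in particular $\N^*$ is centred. If $A$ is an affine bijection with linear part $L$ then $U_0(A\N)=L\,U_0(\N)$, and so $(A\N)^*=A(\N^*)$. If $A$ is a symmetry of $\N$ this gives
\begin{equation}\label{e:equiv}
v_j^*=Lv_i^*\qquad\text{whenever } AC_i=C_j.
\end{equation}
We note two consequences. The path $t\mapsto\N_{tv^*}$ is a $\Lambda(\N)$-isotopy from $\N$ to $\N^*$. Also, if $\N$ is translation-transitive then the vectors $v_i^*$ are equal, with sum zero, and so $\N$ is centred.

\begin{thm}\label{t:main}
Let $\N,\N'$ be barycentric nets with finitely many components. The following are equivalent.
\begin{enumerate}
\item[(i)] $\N$ and $\N'$ are periodically isotopic.
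\item[(ii)] $\N$ and $\N'$ are ambient isotopic.
\item[(iii)] There is a link preserving isomorphism $\N\to\N'$.
\item[(iv)] $\N'=A\N_v$ for some $v\in U_0(\N)$ and some oriented affine map $A$.
\item[(v)] $\N^*$ and $(\N')^*$ are orientedly affinely equivalent.
\end{enumerate}
Moreover, every link preserving isomorphism between centred nets is affine.
\end{thm}

\begin{proof}
Each of (i) and (ii) implies (iii). Let $\phi$ be as in (iii). By Lemmas \ref{l:affine} and \ref{l:linear} there are an oriented affine map $A$ and vectors $v_i$ with $\phi(p)=A(p+v_i)$ on $C_i$, and we may arrange that $\sum v_i=0$. Since $A^{-1}\phi$ is link preserving, $v\in U_0(\N)$. This gives (iv). If both nets are centred then so is $\N_v$, which forces $v=0$. This proves the final statement.

If (iv) holds then $(\N')^*=A(\N^*)$, which is (v). If (v) holds then the composition $\N\to\N^*\to(\N')^*\to\N'$ gives (iii).

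Finally assume (iv), and let $\Gamma$ preserve every component of $\N$. By convexity $t\mapsto\N_{tv}$ is a $\Gamma$-isotopy, which gives (i). The tracks of the moving components are disjoint compact subsets of $(\bR^3/\Gamma)\times[0,1]$. So there is a smooth, $\Gamma$-periodic, time-dependent vector field equal to $v_i$ near $C_i+tv_i$ at time $t$. Its flow, followed by a path of affine maps from the identity to $A$, gives (ii).
\end{proof}

\subsection{Maximal symmetry and amplification}
In the next corollary the isotope $\M$ need not be barycentric.

\begin{cor}\label{c:symmetry}
Let $\N$ be a barycentric net with finitely many components. Let $\M$ be any net which is periodically or ambient isotopic to $\N$, and let $\psi:\N^*\to\M$ be the resulting isomorphism. Then $g\mapsto\psi^{-1}g\psi$ embeds the symmetry group of $\M$ in that of $\N^*$. After an oriented affine change of coordinates every symmetry of $\N^*$ is an isometry.
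\end{cor}

\begin{proof}
The automorphism $\psi^{-1}g\psi$, followed by $x\mapsto-x$ if $g$ is not oriented, is a link preserving isomorphism of centred nets. So it is affine. The linear parts of the symmetries of $\N^*$ permute its finite spanning set of edge vectors. They therefore form a finite group, which preserves an inner product.
\end{proof}

In these coordinates $\N^*$ is a maximal symmetry periodic isotope, as sought in \cite[Section 7.2]{PBP}.

\begin{cor}\label{c:amplify}
Let $\N,\N'$ be barycentric nets with finitely many components and a common period lattice $\Gamma$, and let $\Gamma'\subset\Gamma$ have finite index. If a $\Gamma'$-isotopy takes $\N$ to $\N'$ then so does a $\Gamma$-isotopy.
\end{cor}

\begin{proof}
We obtain a link preserving isomorphism $\N^*\to(\N')^*$ which moves nodes a bounded distance. It is affine, and so it is a translation. By \eqref{e:equiv} each net is joined to its centred net by a $\Gamma$-isotopy.
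\end{proof}

\subsection{Subperiodic components}
The positivity argument also straightens periodic isotopies of polycatenated nets, such as inclined families of {\bf sql} or {\bf hcb} layers.

\begin{thm}\label{t:sub}
Let $f_t$ be a $\Gamma$-isotopy between barycentric nets of any dimension type, and suppose that no component is a straight line. Then $f_1$ translates each component, and $(1-t)f_0+tf_1$ is a $\Gamma$-isotopy.
\end{thm}

\begin{proof}
The function $f_1-f_0$ is harmonic and periodic, so it is constant on each component of the quotient graph. Let $H,H'$ be two such components, with preimages $C,C'$ and constants $w,w'$. We must show that $[0,w-w']$ avoids the set $F$ of Proposition \ref{p:convex}. Steps 1 and 3 of that proof apply unchanged.

For Step 2 let $z_t$ parametrise the perturbed segment. Then $\bar c(\bar\alpha,\bar\beta)$ is, up to sign, the degree over $0$ of the map
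\[
S^1\times S^1\times[0,1]\to\bR^3/\Gamma,\qquad (x,x',t)\mapsto\bar\alpha(x)+z_t-\bar\beta(x').
\]
The isotopy $f_t-tw'$, with short translations added at its ends, is a second $\Gamma$-periodic homotopy between the same two positions of $(C,C')$, and in it $C$ and $C'$ stay disjoint. Linear interpolation between the two homotopies fixes their ends. So the degree is zero.
\end{proof}

\section{Classifying multicomponent entangled nets}\label{s:multi}

\subsection{Translation-transitive nets}
A connected net $C$ has \emph{maximal symmetry} if every automorphism of its structure graph is induced by an isometry. Such a net may have free parameters and need not be barycentric. The following theorem proves the conjecture of \cite[Section 8.1]{PBP}.

\begin{thm}\label{t:transitive}
Let $C$ be a connected net with maximal symmetry. Let $\Lambda,\Lambda'$ be lattices containing $\Lambda(C)$ such that, for each of them, the distinct translates of $C$ by its elements are disjoint. Then $\N=C+\Lambda$ and $\N'=C+\Lambda'$ are periodically isotopic if and only if $\Lambda'=R\Lambda$ for a rotation $R$ in the point group of $C$. The same holds for ambient isotopy.
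\end{thm}

\begin{proof}
If $\Lambda'=R\Lambda$ then a symmetry of $C$ with linear part $R$ carries $\N$ onto $\N'$. Conversely, let $\phi:\N\to\N'$ be link preserving. It is an isometry on each component. By Lemma \ref{l:linear} these isometries have a common linear part $R$ with $\det R=1$. Since $RC$ is a translate of $C$, $R$ lies in the point group.

Let $G$ be the group of link preserving automorphisms of $\N$ which act on each component as a translation. We claim that $G=\Lambda$. If an element of $G$ preserves every component then it translates them all by the same vector, since otherwise a high power of it would unlink a pair of cycles given by \eqref{e:hopf}. Thus $\Lambda(C)$ is the kernel of the action of $G$ on the components, and $G/\Lambda(C)$ is finite.

For $g\in G$ and a component $K$, let $\delta_g(K)$ be the translation vector of $g$ on $K$, minus the mean of these vectors over all components. Then
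\[
\delta_{gk}(K)=\delta_g(kK)+\delta_k(K),\qquad\text{and}\qquad\delta_k=0\ \text{ for }k\in\Lambda.
\]
So $\delta_g$ depends only on the class of $g$ in $G/\Lambda(C)$. If $u$ is its average over this finite group then $u(K)=u(kK)+\delta_k(K)$. Taking $k\in\Lambda$ shows that $u$ is constant, by transitivity. Therefore $\delta_k=0$ for all $k\in G$. Each $k$ is thus a translation of the whole net, and the claim follows.

The same claim holds for $\N'$. So for $\lambda\in\Lambda$ the conjugate $\phi\lambda\phi^{-1}$ is a translation $\lambda'\in\Lambda'$. We have $\phi(p+k\lambda)=\phi(p)+k\lambda'$ for all $k$, and $\phi-R$ is bounded, so $\lambda'=R\lambda$. Thus $R\Lambda\subset\Lambda'$, and the reverse inclusion follows by considering $\phi^{-1}$.
\end{proof}

The number $\beta_{\rm tt}(n)$ of classes of translation-transitive $n$-grids is tabulated in \cite{PBP} for $n\le7$. It has a closed form.

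\begin{cor}\label{c:grids}
For $n\ge2$ let $Q=(\bZ/n\bZ)^\times/\{\pm1\}$. Let $u$ be the order of $Q$ and let $u_3$ be the number of solutions of $x^3=1$ in $Q$. Then
\[
\beta_{\rm tt}(n)=(u^2+3u+2u_3)/6.
\]
\end{cor}

\begin{proof}
Take $\Lambda(C)=\bZ^3$. The grids $C$ and $C+x$ are disjoint if and only if $x$ has no integer coordinate. So each coordinate must embed $\Lambda/\bZ^3$ in $\bR/\bZ$. This means that $\Lambda=\bZ^3+\bZ(a,b,c)/n$, where $a,b,c$ are units modulo $n$, determined up to a common unit factor. Since $\Lambda=-\Lambda$ we may use all signed permutations in Theorem \ref{t:transitive}. The classes are therefore the $S_3$-orbits on the quotient of $Q^3$ by its diagonal. The identity has $u^2$ fixed points, a transposition has $u$, and a 3-cycle has $u_3$. Now apply Burnside's lemma.
\end{proof}

For $n=2,\dots,13$ the values are $1,1,1,2,1,4,2,4,2,7,2,10$. The first six agree with \cite[Table 1]{PBP}.

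\subsection{Nets without transitivity}
For any given barycentric components, Theorem \ref{t:main} reduces the classification to listing convex regions.

\begin{eg}\emph{Parallel copies of} {\bf dia}.
Let $a_1,\dots,a_4$ be the vertices of a regular tetrahedron centred at $0$. An integer combination $\sum k_ia_i$ has a well defined \emph{weight} $\sum k_i$ modulo 4. The diamond net $C$ is the union of the translates of the edges $[0,a_i]$ by the lattice $\Gamma$ of vectors of weight $0$. The set $F=C-C$ is the union of the translates of the rhombi $[0,a_i]+[0,a_j]$ by the vectors of weight 3. These rhombi are the faces of the tiling by the open rhombic dodecahedra $Z+\mu$, where
\[
Z=\Big\{\sum x_ia_i:\ \max x_i-\min x_i<1\Big\}
\]
and $\mu$ has weight 2. The tiles form one $\Gamma$-orbit, so there is one isotopy class of two parallel copies of $C$.

For three copies $C+y_i$ a chamber is given by conditions $y_i-y_{i+1}\in Z+\mu_i$, with indices modulo 3. Up to changing each $y_i$ by an element of $\Gamma$ it is determined by $\nu=\mu_1+\mu_2+\mu_3$, and it is nonempty exactly when $\nu\in3Z$. There are 14 such vectors of weight 2, namely the six vectors $a_i+a_j$ with $i\ne j$ and the eight vectors $\pm2a_i$. Relabelling the copies changes at most the sign of $\nu$. An affine map as in Theorem \ref{t:main}(iv) has its linear part in the rotation group of the cube, and this group has two orbits on the 14 vectors. So there are exactly two isotopy classes.
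\end{eg}

\section{Classifying lattice nets}\label{s:lattice}

\subsection{Lattice nets of arbitrary depth}
After an oriented affine map a lattice net takes the form $\M(S)$, with node set $\bZ^3$ and edges $[x,x+s]$ for $s$ in a set $S=\{\pm s_1,\dots,\pm s_m\}$ of $2m$ nonzero integer vectors. It is barycentric and translation-transitive. Its \emph{depth} is the least $D$ such that $XS\subset[-D,D]^3$ for some $X\in GL(3,\bZ)$.

Call $S$ \emph{admissible} if the vectors $s_i$ and $s_i\times s_j$, for $i\neq j$, are all primitive. Equivalently, for every prime $p$ the $s_i$ reduce to $m$ distinct points of the projective plane over $\bF_p$. Taking $p=2$ gives $m\le7$.

The edges of $\M(S)$ are noncrossing if and only if $S$ is admissible, as is essentially observed in \cite[Section 4.2]{PBP}. Indeed, an edge passes through a node exactly when some $s_i$ is imprimitive. For primitive $s_i,s_j$, two edges in these directions cross exactly when the parallelogram spanned by $s_i,s_j$ contains an integer point other than its vertices, and this happens exactly when $s_i\times s_j$ is imprimitive.

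\begin{thm}\label{t:lattice}
The map $S\mapsto\M(S)$ induces a bijection from the $GL(3,\bZ)$-orbits of admissible sets to the periodic isotopy classes of nets with a single vertex quotient graph. For these nets periodic isotopy, ambient isotopy and affine equivalence coincide.
\end{thm}

\begin{proof}
An affine equivalence between $\M(S)$ and $\M(S')$ preserves $\bZ^3$, so it exists exactly when $S'=XS$ for some $X\in GL(3,\bZ)$. In this case one of $\pm X$ is oriented, and the nets are isotopic in both senses.

Conversely, suppose that the nets are isotopic in either sense. If $S$ spans $\bR^3$ then they have finitely many components and are centred, so they are affinely equivalent by Theorem \ref{t:main}. Otherwise neither $S$ nor $S'$ spans $\bR^3$. If $m\ge2$ then $s_1,s_2$ is a basis for the integer points of its plane, and any further vector of $S$ has the form $\pm s_1\pm s_2$. The vectors $s_1+s_2$ and $s_1-s_2$ cannot both occur, since they agree modulo 2. So there is one orbit of nonspanning sets for each of $m=1,2,3$, and these are distinguished by coordination.
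\end{proof}

\begin{eg}
The 6-coordinated lattice nets with $n$ components are the translation-transitive $n$-grids, counted by Corollary \ref{c:grids}. A connected 8-coordinated lattice net is determined by the primitive relation $\sum k_is_i=0$ among its four edge vectors. Since $\bZ^3/(\bZ s_1+\bZ s_2)\cong\bZ^2/\bZ(k_3,k_4)$, admissibility means that the $k_i$ are pairwise coprime. So the classes correspond to the pairwise coprime quadruples $0\le k_1\le k_2\le k_3\le k_4$. The five classes of depth 1 in \cite[Table 3]{PBP} are $(0,1,1,1)$ for {\bf hex}, $(1,1,1,1)$ for {\bf bcu}, $(1,1,1,2)$ for {\bf ilc}, $(1,1,1,3)$ for 8T21 and $(1,1,2,3)$ for 8T17.
\end{eg}

\subsection{Counting by depth}
Let $L_m(D)$ be the number of isotopy classes of $2m$-coordinated lattice nets of depth at most $D$, and let $L(D)=\sum_mL_m(D)$. The enumeration in \cite{PBP} gives $L(1)=25$. We have seen that $L_1(D)=L_2(D)=1$ and that $L_m(D)=0$ for $m>7$.

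Let $B$ be the cube of real $3\times m$ matrices with entries in $[-1,1]$. For $x\in B$ of rank 3 let $r(x)$ be the number of $X\in GL(3,\bZ)$ with $Xx\in B$. Define
\[
V_m=\int_B\frac{dx}{r(x)},\qquad
\delta_m=\prod_{p\text{ prime}}\ \prod_{j=0}^{m-1}\Big(1-\frac{1+j(p-1)}{p^3}\Big).
\]

\begin{thm}\label{t:count}
For $3\le m\le7$ the numbers $V_m,\delta_m$ are positive, and as $D\to\infty$
\[
L_m(D)\sim\frac{\delta_mV_m}{2^{m-1}m!}\,D^{3m}.
\]
In particular $L(D)\sim\kappa D^{21}$, where $\kappa=\delta_7V_7/(2^6\,7!)$.
\end{thm}

The proof is given in Appendix A.

\section{Double lattice nets and further directions}\label{s:double}

\subsection{The amplification problem}
The amplification conjecture holds for all graph knots with a single vertex. Indeed, in an isotopy between their amplifications the function $f_1-f_0$ is harmonic and periodic, hence constant on components. So the two nets have the same edge vectors and are translates of each other. The conjecture fails as soon as there are two vertices.

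\begin{thm}\label{t:counter}
There are connected nets $\N^+,\N^-$ with period lattice $\bZ^3$ and the same two vertex labelled quotient graph, of coordinations 9 and 3, with the following properties.
\begin{enumerate}
\item[(i)] No $\bZ^3$-isotopy takes $\N^+$ to a translate of $X\N^-$, for any $X\in SL(3,\bZ)$.
\item[(ii)] A $(2\bZ\times\bZ\times\bZ)$-isotopy takes $\N^+$ to $\N^-$.
\end{enumerate}
\end{thm}

In the language of \cite{PBP} the two graph knots are not even globally linearly isotopic, while their $(2,1,1)$-amplifications are linearly isotopic. In the example a pair of edges hooks around two lines, and their common node has to pass a third line. With full periodicity the gap available has width exactly zero. In the doubled cell the lattice can flex, and the gap opens. The details are in Appendix B.

\subsection{Further directions}
Some hypothesis on the embedding is needed in Theorem \ref{t:main}, since linking numbers do not detect a knot tied in a subdivided edge. We have not classified general double lattice nets, and Theorem \ref{t:counter} shows that this cannot be done simply by listing the linear isotopy classes in a primitive cell. For barycentric nets with subperiodic components, Theorem \ref{t:sub} gives straight line isotopies but not a canonical representative. It would also be of interest to know whether the small rings used in the Hopf ring net \cite{ABP} already determine the chamber of a barycentric net.

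\section{Appendix A}

\noindent{\bf The proof of Theorem \ref{t:count}.}

\begin{proof}
As $x$ ranges over a compact set of rank 3 matrices, only finitely many $X\in GL(3,\bZ)$ can satisfy $Xx\in B$. So $r$ is finite, and is locally constant outside a null set. Hence $1/r$, extended by zero, is Riemann integrable on $B$, and $V_m>0$.

Call an integer $3\times m$ matrix admissible if its columns give $m$ distinct projective points modulo every prime. A vector modulo $p$ must avoid $1+j(p-1)$ values in order to give a point different from $j$ given points. So the factor of $\delta_m$ at $p$ is the density of the condition at $p$. This factor is positive for $m\le7$ and is $1-O(p^{-2})$, so $\delta_m>0$. We claim that
\begin{equation}\label{e:sieve}
\sum_{x\in DB\text{ admissible}}\frac1{r(x/D)}=(\delta_mV_m+o(1))D^{3m}.
\end{equation}
If only the primes $p\le P$ are considered then the corresponding formula follows from the Chinese remainder theorem and Riemann sums. It remains to bound the number of matrices which fail at some $p>P$. This is a simple case of Ekedahl's sieve \cite{Eke}, and we give the argument.

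Such a matrix has two columns $s,t$ with $s\times t\equiv0\pmod p$. For $p\le2D$ there are $O(p^4)$ such pairs of residue classes, each with $O(D^6/p^6)$ representatives in the cube. Summing over $p>P$ gives $O(D^6/P)$ pairs. For $p>2D$, write $s=(s_1,s_2,s_3)$ and $t=(t_1,t_2,t_3)$, and discard the $O(D^5)$ pairs for which $s_1=0$ or $s_1t_2=s_2t_1$. Given $s,t_1,t_2$, the nonzero integer $s_1t_2-s_2t_1$ has modulus at most $2D^2$, so it has at most one prime factor $p>2D$. The congruence $s_1t_3\equiv s_3t_1\pmod p$ then leaves at most one value of $t_3$. Altogether $O(D^{3m}/P+D^{3m-1})$ matrices fail at some $p>P$. Letting $D$ and then $P$ tend to infinity proves \eqref{e:sieve}.

The group $GL(3,\bZ)$ acts freely on rank 3 matrices. So the sum in \eqref{e:sieve} is the number of orbits of admissible rank 3 matrices which meet $DB$. The group $W$ of signed permutations of the columns has order $2^mm!$ and acts on this set of orbits. By Theorem \ref{t:lattice}, $L_m(D)$ is the number of $W$-orbits, apart from the one nonspanning class when $m=3$.

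The subgroup $\{\pm I\}$ of $W$ acts trivially. The orbit of $x$ has a larger stabiliser only if $Xx=xw$ for some $X\in GL(3,\bZ)$ and $w\ne\pm I$. For fixed $X$ and $w$ this equation defines a proper linear subspace, and only finitely many $X$ can occur while $x/D$ stays in a compact set of rank 3 matrices. Such compact sets exhaust $B$ up to a null set. So only $o(D^{3m})$ orbits have a larger stabiliser, and dividing \eqref{e:sieve} by $2^{m-1}m!$ gives the theorem.
\end{proof}

\section{Appendix B}

\noindent{\bf The proof of Theorem \ref{t:counter}.}

\begin{proof}
Let $S=\{\pm s_1,\pm s_2,\pm s_3\}$, where
\[
s_1=(0,1,2),\qquad s_2=(3,-1,3),\qquad s_3=(2,2,3).
\]
The cross products are $(5,6,-3)$, $(-1,4,-2)$ and $(-9,-3,8)$, so $S$ is admissible. Put $a=(0,0,0)$, $b=(1,0,0)$ and $c=(1,-1,0)$. The \emph{tripod} with \emph{apex} $q$ consists of the three \emph{legs} $[a,q]$, $[b,q]$, $[c,q]$. Let $\N(q)$ be the union of $\M(S)$ and the integer translates of this tripod. It is connected, since $b-a$, $c-a$ and $s_2-s_1$ generate $\bZ^3$. For a small $\epsilon>0$ define $\N^\pm=\N(q^\pm)$, where
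\[
q_0=(0,\tfrac12,0),\qquad q^+=q_0+\epsilon(1,2,2),\qquad q^-=q_0+\epsilon(-3,0,-2).
\]

\emph{The singular position.} For $q=q_0$ the tripods lie in the planes $z\in\bZ$ and meet each other only at integer points. The edges of $\M(S)$ meet the plane $z=0$, away from integer points, at the $\bZ^2$-translates of
\[
(0,\tfrac12)\ \text{ for } s_1,\qquad \pm(0,\tfrac13)\ \text{ for } s_2,\qquad \pm(\tfrac13,\tfrac13)\ \text{ for } s_3.
\]
So, up to translation, $\N(q_0)$ has exactly three collisions:
\begin{itemize}
\item the edge $E_1=[(0,0,-1),(0,1,1)]$ passes through the apex $p_1=q_0$;
\item the edge $E_2=[(-2,1,-2),(1,0,1)]$ meets $[a,q_0]$ at $p_2=(0,\frac13,0)$;
\item the edge $E_3=[(-1,-1,-2),(1,1,1)]$ meets $[b,q_0]$ at $p_3=(\frac13,\frac13,0)$.
\end{itemize}
Let $\Gamma'=2\bZ\times\bZ\times\bZ$. By compactness, in all sufficiently small $\Gamma'$-periodic perturbations of $\N(q_0)$ the only possible collisions are translates of these: a leg with $E_1$, the leg at $a$ with $E_2$, and the leg at $b$ with $E_3$. We take $\epsilon$ so small that this applies to all the positions below.

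\emph{Proof of} (ii). Call the $\Gamma'$-translates of the given tripod \emph{even} and the others \emph{odd}. For $\delta\ge0$, move each integer node with odd first coordinate by $(0,-\delta,0)$. Write the apex of the given tripod as $q=(x,(1+\eta)/2,z)$, so that $(x,\eta,z)$ are affine coordinates centred at $q_0$.

The plane through $a$ and the moved edge $E_2$ is $x=z$. The plane through the moved node $b$ and the moved edge $E_3$ is $x+\eta-2z+2\delta=0$. The edge $E_1$ does not move. The projection $(x,\eta,z)\mapsto(x,\eta-z)$ sends $E_1$ to the origin and sends the feet of the tripod to
\[
(0,-1),\qquad(1,-1-2\delta),\qquad(1,-3-2\delta).
\]
A leg can meet $E_1$ only if the image of $q$ is a nonpositive multiple of one of these vectors, and this requires $x\le0$ and $x+\eta\ge z$. Therefore the even tripods are free of collisions whenever
\begin{equation}\label{e:safe}
z>x,\qquad x+\eta-2z+2\delta>0,\qquad\text{and}\qquad(x>0\ \text{ or }\ x+\eta<z).
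\end{equation}
When $\delta=0$ the same criterion applies to the odd tripods.

Consider the following values of $(x,\eta,z,\delta)$:
\[
P^+=(1,4,2,0),\qquad P^0=(1,0,2,2),\qquad P^-=(-3,0,-2,0).
\]
All three satisfy the first two inequalities in \eqref{e:safe}. Also $x>0$ at $P^+$ and $P^0$, and $x+\eta<z$ at $P^0$ and $P^-$. So \eqref{e:safe} holds on the segments $[P^+,P^0]$ and $[P^0,P^-]$ and on their positive multiples. The points $\epsilon P^\pm$ correspond to $q^\pm$, and so $\N^\pm$ are proper nets.

Start from $\N^+$ and hold the odd apexes fixed. The odd tripods are free of collisions for $\delta=0$, and hence for $0\le\delta\le2\epsilon'$, for some $0<\epsilon'<\epsilon$. Now move the even apexes and the parameter $\delta$ along the polygonal path through
\[
\epsilon P^+,\quad\epsilon'P^+,\quad\epsilon'P^0,\quad\epsilon'P^-,\quad\epsilon P^-.
\]
This is a $\Gamma'$-isotopy. At its end the integer nodes are back in place and the even apexes are at the translates of $q^-$. Repeating the construction with the two parities exchanged takes us to $\N^-$.

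\emph{Proof of} (i). Suppose that such an isotopy exists. After subtracting the motion of $a$ it is a path of proper nets $\N(q(t))$, with $q(0)=q^+$, and $\N(q(1))$ is a translate of $X\N^-$.

The matrix $X$ preserves $S$ and maps the triangle $abc$ to a translate of itself. So one of $\pm X$ preserves the third coordinate, and this matrix fixes $s_1$ and permutes $s_2,s_3$. It cannot exchange them, since
\[
-9s_1+s_2+5s_3=(13,0,0)\in13\bZ^3,\qquad -9s_1+s_3+5s_2=(17,-12,0)\notin13\bZ^3.
\]
Thus $X=\pm I$, and $X=I$ as $\det X=1$. The 9-coordinated nodes form $\bZ^3$, so the translation is integral. It follows that $\N(q(1))=\N^-$ and $q(1)=q^-$.

Let $\pi_i$ be the projection along $s_i$ onto the plane $z=0$, and let $T_i(t)$ be the solid triangle with vertices $a$, $b$, $\pi_i(q(t))$. The whole line $p_i+\bR s_i$ is part of $\M(S)$ and does not contain $a$ or $b$, so it never meets the legs at $a$ and $b$. Also $p_i\notin[a,b]$. Hence $p_i$ is never on a side of $T_i(t)$, and whether $p_i\in T_i(t)$ is independent of $t$. At $t=0$ the third vertices of the three triangles are
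\[
(\epsilon,\tfrac12+\epsilon),\qquad(-\epsilon,\tfrac12+\tfrac83\epsilon),\qquad(-\tfrac13\epsilon,\tfrac12+\tfrac23\epsilon).
\]
So for all $t$ we have $p_1\notin T_1(t)$, $p_2\in T_2(t)$ and $p_3\in T_3(t)$.

The third coordinates of $q^+$ and $q^-$ have opposite signs, so at some time $q(t)=(x,y,0)$. At this time the three triangles coincide. Since this triangle contains $p_2$ we have $y>0$ and $x\le0$, and since it contains $p_3$ we have $x+2y\ge1$. But then
\[
p_1=\frac1{2y}\,q(t)+\frac{-x}{2y}\,b+\frac{x+2y-1}{2y}\,a
\]
is a convex combination, so the triangle contains $p_1$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} E. V. Alexandrov, V. A. Blatov and D. M. Proserpio, A topological method for the classification of entanglements in crystal networks, Acta Cryst. A68 (2012), 484--493.

\bibitem{AME} T. Andriamanalina, S. Mahmoudi and M. E. Evans, The untangling number as a measurement of entanglement complexity in 3-periodic networks, arXiv:2506.15252.

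\bibitem{Bab16} I. A. Baburin, On the group-theoretical approach to the study of interpenetrating nets, Acta Cryst. A72 (2016), 366--375.

\bibitem{Bab20} I. A. Baburin, On Cayley graphs of $\bZ^4$, Acta Cryst. A76 (2020), 584--588.

\bibitem{BO} C. Bonneau and M. O'Keeffe, High-symmetry embeddings of interpenetrating periodic nets. Essential rings and patterns of catenation, Acta Cryst. A71 (2015), 82--91.

\bibitem{Del} O. Delgado-Friedrichs, Equilibrium placement of periodic graphs and convexity of plane tilings, Discrete Comput. Geom. 33 (2005), 67--81.

\bibitem{DO} O. Delgado-Friedrichs and M. O'Keeffe, Identification of and symmetry computation for crystal nets, Acta Cryst. A59 (2003), 351--360.

\bibitem{Eke} T. Ekedahl, An infinite version of the Chinese remainder theorem, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.

\bibitem{Kos} K. V. Kostousov, Cayley graphs of the groups $\bZ^d$ and limits of vertex-primitive graphs of $HA$-type, Sibirsk. Mat. Zh. 48 (2007), no. 3.

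\bibitem{KMMY} Y. Kotorii, S. Mahmoudi, E. A. Matsumoto and K. Yoshida, On the isotopies of tangles in periodic 3-manifolds using finite covers, arXiv:2505.20940.

\bibitem{KY} Y. Kotorii and K. Yoshida, Linking numbers and triple linking numbers for periodic tangles, arXiv:2509.24568.

\bibitem{MZ} G. Mikhalkin and I. Zharkov, Tropical curves, their Jacobians and theta functions, Contemp. Math. 465 (2008), 203--230.

\bibitem{NS} M. Nisse and F. Sottile, Higher convexity for complements of tropical varieties, arXiv:1411.7363.

\bibitem{PBP} S. C. Power, I. A. Baburin and D. M. Proserpio, Isotopy classes for 3-periodic net embeddings, Acta Cryst. A76 (2020), 275--301; arXiv:1910.07744.

\end{thebibliography}

\end{document}
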